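\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Global regularity for the fractional Euler alignment system with variable coefficients and self-propulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do, Kiselev, Ryzhik and Tan proved that the one-dimensional pressureless Euler alignment system with the kernel $|x-y|^{-1-\alpha}$, $\alpha\in(0,1)$, is globally regular for periodic data without vacuum. Their proof rests on an extra conservation law, which is lost if the alignment strength varies in space or if the agents feel a force that is nonlinear in the velocity. We show that global regularity survives this loss. For every $\alpha\in(0,1)$, the kernel may be multiplied by any smooth coefficient that is positive on the diagonal, and any smooth velocity-dependent force with a one-sided linear growth bound may be added. Both may depend on averages of the density. No smallness or symmetry is assumed. The main step is a one-sided estimate of Aronson--B\'enilan type, which implies that the velocity of every particle has bounded variation in time.
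\end{abstract}

\section{Introduction}

\subsubsection*{The Euler alignment system}

In the Cucker--Smale model \cite{CS}, each agent steers its velocity towards those of its neighbors. The monokinetic hydrodynamic version of this model is, in one dimension,
\begin{equation}\label{eq:EA}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_tu+u\partial_xu=\int_\R\varphi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy .
\end{equation}
For a bounded Lipschitz influence function $\varphi$, some smooth solutions form shocks. The threshold was identified in \cite{CCTT}.

The situation changes for $\varphi(x)=c_\alpha|x|^{-1-\alpha}$, the kernel of $\Lambda^\alpha=(-\partial_{xx})^{\alpha/2}$. Do, Kiselev, Ryzhik and Tan \cite{DKRT} proved that, for $\alpha\in(0,1)$, all smooth periodic data with $\rho_0>0$ give rise to global smooth solutions. In the same range of $\alpha$, the Burgers equation with dissipation $\Lambda^\alpha u$ does form shocks \cite{KNS}. Shvydkoy and Tadmor treated $\alpha\in[1,2)$ in \cite{ST1} and gave another proof for $\alpha\in(0,1)$ in \cite{ST3}. The positivity of $\rho_0$ cannot be dropped \cite{AC,Tan}.

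\subsubsection*{The extra conservation law}

These proofs begin with the identity
\begin{equation}\label{eq:G}
\partial_tG+\partial_x(Gu)=0,\qquad G=\partial_xu-\Lambda^\alpha\rho,
\end{equation}
whose analogue for bounded kernels goes back to \cite{CCTT}. It says that $F=G/\rho$ is transported by the flow, and the bounds on the density are deduced from the resulting bound on $F$.

The theorem of \cite{DKRT} has been extended to attractive and repulsive potentials \cite{KT}, given forces $f(x,t)$ \cite{Leslie}, mildly singular kernels \cite{AR}, long-range misalignment \cite{MTX}, and, recently, unidirectional flows in all dimensions \cite{TX}. In these works the kernel is of convolution type, and an analogue of \eqref{eq:G} holds, possibly with a source that does not involve $\partial_xu$. The topological kernels of \cite{LP,STtop} are not convolutions, but they too retain such a law.

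\subsubsection*{Models without the conservation law}

Many natural models do not have this structure. Agents may communicate better in some places than in others. Their alignment rate may be normalized by the surrounding mass, as proposed by Motsch and Tadmor \cite{MT}. They may also propel themselves and feel friction, as in \cite{LRC}. To cover all these effects, we consider on $\T=\R/\mathbb Z$ the system
\begin{align}
&\partial_t\rho+\partial_x(\rho u)=0,\label{eq:rho}\\
&\partial_tu+u\partial_xu=\int_\R\frac{a(x,t,q;x-y)}{|x-y|^{1+\alpha}}\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy+f(x,t,q;u).\label{eq:u}
\end{align}
Here
\[
q=q(x,t)=\int_\T\eta(x-y)\rho(y,t)\,dy,\qquad \eta\in C^\infty(\T;\R^n),
\]
is a finite list of averages of the density. The functions $a(x,t,q;z)$ and $f(x,t,q;u)$ are smooth on $\T\times[0,\infty)\times\R^n\times\R$. On every bounded set of $(t,q)$, we assume that $a$ and each of its derivatives are bounded, and that
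\begin{equation}\label{eq:hyp}
a(x,t,q;0)>0,\qquad u\,f(x,t,q;u)\le C(1+u^2).
\end{equation}
The kernel need not be symmetric, and it may change sign away from the diagonal.

For example, the agents may move along a smooth simple closed curve and measure distances in the ambient space. The choice $a=1/q$ with $\eta>0$, with $a$ modified outside the range of $q$, is a normalization of Motsch--Tadmor type. The force $f=(1-u^2)u-U'*\rho$, with $U$ smooth and periodic, combines self-propulsion, friction and attraction or repulsion.

\subsubsection*{The main result}

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1)$, and let $a$, $f$ and $\eta$ be as above. For all smooth periodic initial data $(\rho_0,u_0)$ with $\rho_0>0$, the system \eqref{eq:rho}--\eqref{eq:u} has a unique smooth solution on $\T\times[0,\infty)$.
\end{thm}

The theorem of \cite{DKRT} is the case $a\equiv c_\alpha$, $f\equiv0$, and it is not used in the proof. As far as we know, Theorem~\ref{thm:main} is new already for $a=a(x)$, $f=0$, and for $a=1$, $f=(1-u^2)u$.

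Neither condition in \eqref{eq:hyp} can be omitted. If $f=u^2$, spatially constant solutions may blow up. Now take $f=0$ and $a=\sin^2(\pi x)$, which vanishes at just one point. If $u_0(0)=0$, the particle at the origin stays there, and $b(t)=\partial_xu(0,t)$ satisfies $b'=-b^2$. The solution therefore blows up whenever $b(0)<0$.

The difficulty is visible when $a=c_\alpha$ and $f=f(u)$. With $D_t=\partial_t+u\partial_x$, the transport equation for $F$ becomes
\begin{equation}\label{eq:toy}
D_tF=f'(u)\,D_t(1/\rho).
\end{equation}
A coefficient $a(x)$ produces a similar term, with $(1/a)'u^2$ in the role of $f$. The right side of \eqref{eq:toy} contains $\partial_xu$, the quantity that one is trying to control. If $f$ is affine, it is a total derivative. Otherwise, fast oscillations of $u$ and $\rho$ along a trajectory could make $F$ grow without bound.

We rule this out by proving that $\int_0^T|D_tu|\,dt$ is bounded along every trajectory, before any lower bound on the density is known. This follows from the one-sided estimate
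\begin{equation}\label{eq:introAB}
u(y,t)-u(x,t)\le C_\sigma(y-x)^\sigma,\qquad x<y,\quad 0<\sigma<1.
\end{equation}
Like the inequalities of Aronson and B\'enilan \cite{AB} and of B\'enilan and Crandall \cite{BC}, it comes from homogeneity, here that of the leading part of the kernel. We prove it by the modulus of continuity method of \cite{KNV}, simultaneously with a H\"older bound for a modified primitive $\psi$ of $G$. For convolution kernels, the primitive of $G$ is transported and has been used to reduce \eqref{eq:EA} to a first order equation; see \cite{LT} and the references there. When the increments of $\psi$ are measured against mass rather than length, the two estimates close through a linear Gronwall inequality.

The bound on $\int|D_tu|\,dt$ uses $\alpha<1$, and we do not prove the theorem for $\alpha\in[1,2)$. Our bounds may also grow with time.

The a priori bounds, including \eqref{eq:introAB}, are proved in Section~\ref{sec:bounds}. Section~\ref{sec:local} gives the local theory and a continuation criterion, which is verified in Section~\ref{sec:global}. We fix an arbitrary $T<\infty$. The positive constants $c$ and $C$ may depend on $T$, $\alpha$, $a$, $f$, $\eta$, the initial data and, unless stated otherwise, the exponents in the estimate at hand. They do not depend on the solution in any other way.

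\section{Bounds on the density}\label{sec:bounds}

Throughout this section, $(\rho,u)$ is a smooth solution on $[0,T_*)$ with $T_*\le T$. Our goal is the following theorem, in which $\psi$ is the function defined in \eqref{eq:psi} below.

\begin{thm}\label{thm:bounds}
On $\T\times[0,T_*)$ we have $c\le\rho\le C$ and $|\partial_x\psi|\le C$. Moreover,
\begin{equation}\label{eq:TV}
\int_0^{T_*}|D_tu|\,dt\le C\qquad\text{along every trajectory.}
\end{equation}
\end{thm}

\subsection{The reformulation of the system}\label{sec:ref}

Let $\kappa=\int_\T\rho_0\,dx$ and $v=1/\rho$. We label the trajectories $X(m,t)$ by mass, so that $\int_0^{X(m,0)}\rho_0\,dx=m$. Then $\partial_mX=v$, the operator $\partial_m=v\partial_x$ commutes with $D_t$, and $D_tv=\partial_mu$. Since $q(x,t)=\int_0^\kappa\eta(x-X(m,t))\,dm$, we have
\begin{equation}\label{eq:q}
|\partial_x^jq|\le C,\qquad|\partial_t\partial_x^jq|\le C\|u\|_\infty,\qquad
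|\partial_t^2q|\le C\|u\|_\infty^2+C\int_\T|D_tu|\rho\,dx .
\end{equation}
From now on we substitute $q(x,t)$ into $a$ and $f$, and write $a(x,t;z)$, $f(x,t;u)$ and $a_0(x,t)=a(x,t;0)$. For a kernel $k(x,t;z)$ we set
\[
k\star\rho\,(x,t)=\int_\R k(x,t;x-y)\rho(y,t)\,dy.
\]

Let $\chi$ be smooth, even and non-increasing on $[0,\infty)$, with $\chi=1$ for $|z|\le r_0/2$ and $\chi=0$ for $|z|\ge r_0$. Put
\[
\phi(z)=\frac{\chi(z)}{|z|^{1+\alpha}},\qquad K(x,y)=a(x,t;x-y)\phi(x-y).
\]
Note that $\sgn(z)\phi'(z)\le-\phi(z)/|z|$. By \eqref{eq:hyp} and the first bound in \eqref{eq:q}, we can thus fix $r_0\in(0,1/2)$ so small that $a\ge c$ for $|z|\le r_0$, and
\begin{equation}\label{eq:mono}
K(x,y)\ \text{does not increase as $x$ moves away from $y$.}
\end{equation}
The velocity equation becomes
\begin{equation}\label{eq:A}
D_tu=\A u+\tilde f(x,t;u),\qquad \A w(x)=\int_\R K(x,y)\big(w(y)-w(x)\big)\rho(y)\,dy.
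\end{equation}
Here $\tilde f=f+f_1-uf_2$, with $f_1=k_\infty\star(\rho u)$, $f_2=k_\infty\star\rho$ and $k_\infty=(1-\chi)a|z|^{-1-\alpha}$.

At a maximum of $|u|$ we have $u\A u\le0$ and $u\tilde f\le C(1+\|u\|_\infty^2)$. Hence
\begin{equation}\label{eq:ubound}
\|u(\cdot,t)\|_\infty\le C.
\end{equation}
The kernel $k_\infty$ is smooth, and its derivatives in $x$ and $z$ are $O((1+|z|)^{-1-\alpha})$. It follows that $\partial_tf_2$ and all $x$-derivatives of $f_1$ and $f_2$ are bounded.

Let $\Phi(z)$ and $\Theta(x,t;z)$ vanish for $|z|\ge r_0$ and satisfy
\[
\Phi'=-\phi,\qquad\partial_z\Theta=-(a-a_0)\phi\qquad\text{for }z\ne0.
\]
The function $\Phi$ is odd and integrable. The function $\Theta$ is bounded, and may jump at $z=0$. Define
\[
V=\Phi\star\rho,\qquad W=\Theta\star\rho,\qquad W_1=(\partial_t\Theta)\star\rho,\qquad W_2=(\partial_x\Theta)\star\rho.
\]
An integration by parts gives
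\[
\partial_xV=\LL\rho,\qquad \LL w(x):=\int_\R\phi(z)\big(w(x)-w(x+z)\big)\,dz.
\]
Our substitute for the primitive of $G$ is the function $\psi$ defined by
\begin{equation}\label{eq:psi}
u=a_0(\psi+V)+W.
\end{equation}

To find its equation, write $k\star\rho$ as an integral over the mass variable. Distinct trajectories do not meet, so for the above kernels
\begin{equation}\label{eq:Dt}
D_t(k\star\rho)=\int_\R\Big(\partial_tk+u(x)\partial_xk+\big(u(x)-u(y)\big)\partial_zk\Big)\rho(y)\,dy,
\end{equation}
where $\partial_zk$ is the pointwise derivative for $z\neq0$. The integral converges absolutely because $\alpha<1$. Therefore $a_0D_tV+D_tW=\A u+W_1+uW_2$, and
\begin{equation}\label{eq:g}
D_t\psi=g(x,t;u),\qquad
g:=\frac{\tilde f-W_1-uW_2}{a_0}+(u-W)\Big(\partial_t\frac1{a_0}+u\,\partial_x\frac1{a_0}\Big).
\end{equation}
We denote by $g_x$ and $g_u$ the partial derivatives of $g$, with $u$ treated as an independent variable. We will also need the result of applying $\A$ to the identity function,
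\[
P(x,t)=\int_\R K(x,y)(y-x)\rho(y,t)\,dy .
\]

\begin{lem}\label{lem:basic}
We have $P=\alpha(a_0\psi-u)+B$, and
\begin{align}
&|\psi|+|V|+|g|+|g_u|\le C,\qquad |\partial_xW|+|g_x|+|\partial_xB|\le C(1+\rho),\label{eq:basic}\\
&|D_tg_u|\le C\Big(1+\|\rho\|_\infty+|D_tu|+\int_\T|D_tu|\rho\,dx\Big).\label{eq:gu}
\end{align}
In \eqref{eq:gu}, the function $g_u$ is evaluated at $u=u(x,t)$ before it is differentiated.
\end{lem}

\begin{proof}
The kernels of $W$, $W_1$ and $W_2$ are bounded, so $g$ and $g_u$ are bounded. Then \eqref{eq:g} bounds $\psi$, and \eqref{eq:psi} bounds $V$.

Since $P=-(az\phi)\star\rho$, the formula for $P$ holds with
\[
B=\alpha W+\Theta_*\star\rho,\qquad \Theta_*=a_0(\alpha\Phi-z\phi)-(a-a_0)z\phi .
\]
By the homogeneity of $\phi$ near the origin, $\alpha\Phi-z\phi$ is a constant multiple of $\sgn z$ there.

Let $k$ be any of $\Theta$, $\partial_t\Theta$, $\partial_x\Theta$, $\Theta_*$. Then $k$ and $\partial_xk$ are bounded. Taylor's formula for $a$ in $z$ shows that
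\[
\partial_zk=\beta(x,t)\Phi(z)+O(1),\qquad z\ne0,
\]
with a bounded function $\beta$. Consequently,
\[
\partial_x(k\star\rho)=\beta V+\big(k|_{z=0+}-k|_{z=0-}\big)\rho+O(1)=O(1+\rho).
\]
This proves \eqref{eq:basic}. Finally,
\[
g_u=\frac{f_u-f_2-W_2}{a_0}+\partial_t\frac1{a_0}+(2u-W)\,\partial_x\frac1{a_0}.
\]
As $|\partial_z\Theta|+|\partial_z\partial_x\Theta|\le C|z|^{-\alpha}$, formula \eqref{eq:Dt} gives $|D_tW|+|D_tW_2|\le C(1+\|\rho\|_\infty)$. Together with \eqref{eq:q}, this yields \eqref{eq:gu}.
\end{proof}

For two points $x<y$ we use the notation
\[
[w]=w(y)-w(x),\qquad L=y-x,\qquad \xi=\int_x^y\rho\,dx'.
\]
Thus $L\le1$ if and only if $\xi\le\kappa$. If $x$ and $y$ move with the flow, then $\xi$ is constant and $\dot L=[u]$. By \eqref{eq:psi} and \eqref{eq:basic},
\begin{equation}\label{eq:incr}
[u]=a_0(x')[V]+O\big(|[\psi]|+L+\xi\big)\qquad\text{for every }x'\in[x,y].
\end{equation}

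\subsection{A one-sided bound on the velocity}

Take $s\in(0,\frac1{1+\alpha})$ and set
\[
\sigma=\frac{\alpha s}{1-s},\qquad
N(t)=1+\sup_{\tau\le t}\ \sup_{0<y-x\le1}\frac{|[\psi(\cdot,\tau)]|}{\xi^s}.
\]
The function $N$ is finite for $t<T_*$. As $s$ runs over its range, $\sigma$ runs over $(0,1)$.

\begin{prop}\label{prop:AB}
For every such $s$ we have $N(t)\le C$ on $[0,T_*)$, and $[u]\le CL^\sigma$ for all $x<y$.
\end{prop}

This is a consequence of two lemmas.

\begin{lem}\label{lem:length}
For all $x<y$ and $t<T_*$, we have $[u]\le CN(t)^{1/(1-s)}L^\sigma$.
\end{lem}

\begin{lem}\label{lem:mass}
For $0<y-x\le1$ and $t<T_*$, we have $[u]\le C\big(N(t)\xi^s+L\big)$.
\end{lem}

What matters is that the second estimate is linear in $N$.

\begin{proof}[Proof of Proposition \ref{prop:AB}]
Follow two trajectories that enclose a mass $\xi\le\kappa$. Initially, $L+|[\psi]|\le C\xi$. Lemma~\ref{lem:mass} and Gronwall's inequality give
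\[
L(t)+\int_0^t(\dot L)_+\,d\tau\le C\xi^s\Big(1+\int_0^tN\,d\tau\Big).
\]
Since $L$ stays positive, the total compression is controlled by the total expansion:
\[
\int_0^t|\dot L|\,d\tau\le L(0)+2\int_0^t(\dot L)_+\,d\tau.
\]
By \eqref{eq:g} and \eqref{eq:basic}, $\big|\frac d{dt}[\psi]\big|\le C(L+\xi+|\dot L|)$. We integrate in time, divide by $\xi^s$ and take the supremum, to obtain
\[
N(t)\le C+C\int_0^tN\,d\tau .
\]
Hence $N\le C$, and Lemma~\ref{lem:length} gives the bound on $[u]$.
\end{proof}

\subsubsection*{The proof of Lemma \ref{lem:length}}

Fix $t_1<T_*$, write $N=N(t_1)$, and let
\[
\Omega(L)=\lambda L^\sigma,\qquad\lambda=A N^{1/(1-s)}.
\]
Take $A\ge1$ so large that $[u_0]<\Omega(L)$ for all $x<y$, and that $\Omega(r_0/2)>2\sup|u|$. Suppose that the inequality $[u]<\Omega(L)$ fails somewhere on $[0,t_1]$. Since $u$ is smooth and periodic and $\sigma<1$, there is a first time $t\in(0,t_1]$ at which $[u]=\Omega(L)$ for some pair $x<y$. For this pair, $0<L<r_0/2$.

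Differentiating $[u]-\Omega(L)$ along the two trajectories through $x$ and $y$, we get
\begin{equation}\label{eq:touch}
0\le[\A u]+[\tilde f]-\Omega'(L)\Omega(L).
\end{equation}
Here $[\tilde f]\le C(L+|[u]|)\le C\Omega(L)$.

Let $w(\zeta)=u(\zeta,t)-\Omega'(L)\zeta$, so that $\A u=\A w+\Omega'(L)P$. By the concavity of $\Omega$,
\[
w(y')-w(x')\le\Omega(L)-L\Omega'(L)=(1-\sigma)\Omega(L)=[w]\qquad\text{for all }x'\le y'.
\]
In particular,
\begin{equation}\label{eq:order}
w(\zeta)\le w(y)\quad\text{for }\zeta\ge x,\qquad w(\zeta)\ge w(x)\quad\text{for }\zeta\le y.
\end{equation}
With $K_*(\zeta)=\min\{K(x,\zeta),K(y,\zeta)\}$, we have
\begin{align*}
[\A w]=-[w]\int K_*\rho\,d\zeta
&+\int\big(K(y,\zeta)-K_*\big)\big(w(\zeta)-w(y)\big)\rho\,d\zeta\\
&+\int\big(K(x,\zeta)-K_*\big)\big(w(x)-w(\zeta)\big)\rho\,d\zeta .
\end{align*}
By \eqref{eq:mono}, the second integrand vanishes for $\zeta<x$, and the third vanishes for $\zeta>y$. By \eqref{eq:order}, both are non-positive everywhere. Moreover, $K_*\ge cL^{-1-\alpha}$ on $(x,y)$. Therefore
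\begin{equation}\label{eq:diss}
[\A w]\le-c\,h\,\Omega(L),\qquad h:=\xi L^{-1-\alpha}.
\end{equation}

Next, Lemma~\ref{lem:basic} and the inequality $[u]>0$ give $[P]\le C(N\xi^s+L)$. Insert this and \eqref{eq:diss} into \eqref{eq:touch}, and divide by $\Omega(L)$. The result is
\[
\sigma\lambda L^{\sigma-1}\le CNh^sL^{(1+\alpha)s-1}-ch+C .
\]
Since $(1+\alpha)s-1=(1-s)(\sigma-1)$, Young's inequality bounds the right side by
\[
CN^{1/(1-s)}L^{\sigma-1}+C.
\]
As $L<1$ and $N\ge1$, it follows that $\sigma A\le C$, with $C$ independent of $A$. This is false for large $A$, which proves the lemma. \hfill$\Box$

\subsubsection*{The proof of Lemma \ref{lem:mass}}

Write $N=N(t)$ and define $\ell=N^{-1/\alpha}\xi^{(1-s)/\alpha}$. This length satisfies
\begin{equation}\label{eq:ell}
N^{1/(1-s)}\ell^\sigma=\xi\ell^{-\alpha}=N\xi^s.
\end{equation}
If $L\le2\ell$, the claim follows from Lemma~\ref{lem:length}.

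If $L>2\ell$, take $x'\in[x,x+\ell]$ and $y'\in[y-\ell,y]$. Apply Lemma~\ref{lem:length} on $[x,x']$ and $[y',y]$, and \eqref{eq:incr} on $[x',y']$. Since $a_0$ is Lipschitz and $V$ is bounded, we obtain
\begin{equation}\label{eq:trim}
[u]\le a_0(x)\big(V(y')-V(x')\big)+C(N\xi^s+L).
\end{equation}

Let $\vartheta$ be the continuous function on $\R$ that vanishes outside $[x,y]$, equals one on $[x+\ell,y-\ell]$, and is linear on the two remaining intervals. The average of $V(y')-V(x')$ over $x'$ and $y'$ equals
\[
\int_\R\vartheta\,\partial_xV\,d\zeta=\int_\R\rho\,\LL\vartheta\,d\zeta .
\]
Outside $[x,y]$ we have $\LL\vartheta\le0$, while everywhere
\[
|\LL\vartheta|\le\int_\R\frac{\min(1,|z|/\ell)}{|z|^{1+\alpha}}\,dz=C\ell^{-\alpha}.
\]
So this average is at most $C\xi\ell^{-\alpha}$. Averaging \eqref{eq:trim} and using \eqref{eq:ell} finishes the proof. \hfill$\Box$

\subsection{The upper bound on the density}

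We do not yet control $\partial_x\psi$, so we apply the maximum principle to averages of $\rho$, one scale at a time. Since $1-\alpha<\frac1{1+\alpha}$, we may use Proposition~\ref{prop:AB} with an exponent $s>1-\alpha$.

Fix $t_1<T_*$. For $j\ge0$, let $\ell=2^{-j}$ and
\[
M(x,t)=\int_x^{x+\ell}\rho(y,t)\,dy,\qquad S_j=\ell^{-1}\max_{\T\times[0,t_1]}M.
\]
Then $\kappa\le S_j\le2^j\kappa$. If the maximum is attained at $t=0$, we have $S_j\le\max\rho_0$.

Otherwise, at a maximum point $(x,t)$ we have $\rho(x+\ell)=\rho(x)$ and $0\le\partial_tM=-\rho(x)[u]$. Here the increments are taken between $x$ and $x+\ell$. Thus $[u]\le0$, and \eqref{eq:incr} gives
\[
\LL M(x)=[V]\le C(M^s+\ell)\le C\ell^sS_j .
\]
On the other hand, $M(y)\le M(x)=\ell S_j$ and $M(y)+M(y+\ell)\le2\ell S_{j-1}$ for all $y$. For $\ell\le r_0/4$, it follows that
\[
\LL M(x)\ge(2\ell)^{-1-\alpha}\int_x^{x+2\ell}\big(M(x)-M(y)\big)\,dy\ge 2^{-\alpha}\ell^{1-\alpha}(S_j-S_{j-1}).
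\]
Hence, for all $j$ beyond a fixed index,
\[
S_j\le\max\Big\{\max\rho_0,\ \big(1-C2^{-j(s+\alpha-1)}\big)^{-1}S_{j-1}\Big\}.
\]
The product of these factors converges, so $S_j\le C$. Letting $j\to\infty$ and $t_1\to T_*$, we conclude that
\begin{equation}\label{eq:upper}
\rho\le C.
\end{equation}

\subsection{The variation of the velocity along a trajectory}

We now use Proposition~\ref{prop:AB} with $\sigma\in(\alpha,1)$. Two trajectories that enclose a mass $\xi\le\kappa$ satisfy $\dot L\le CL^\sigma$ and, by \eqref{eq:upper}, $L\ge c\xi$. Writing $|\dot L|=2(\dot L)_+-\dot L$, we find
\[
\int_0^t\frac{|\dot L|}{L^{1+\alpha}}\,d\tau
\le C\int_0^tL^{\sigma-1-\alpha}\,d\tau+\frac1{\alpha L(t)^{\alpha}}
\le C\xi^{\sigma-1-\alpha}.
\]
In the mass variable, \eqref{eq:A} implies
\[
|D_tu(X(m,t),t)|\le C+C\int_{|m'-m|\le\kappa}\frac{|\partial_tX(m',t)-\partial_tX(m,t)|}{|X(m',t)-X(m,t)|^{1+\alpha}}\,dm'.
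\]
We integrate in time first. Because $\sigma>\alpha$,
\[
\int_0^{T_*}|D_tu|\,dt\le C+C\int_0^\kappa\xi^{\sigma-1-\alpha}\,d\xi\le C,
\]
which is \eqref{eq:TV}. Since $\rho\,dx=dm$, the bounds \eqref{eq:TV}, \eqref{eq:gu} and \eqref{eq:upper} also give
\begin{equation}\label{eq:TVg}
\int_0^{T_*}|D_tg_u|\,dt\le C\qquad\text{along every trajectory.}
\end{equation}

\subsection{A lower bound on the density}

Let $F=\partial_m\psi=v\,\partial_x\psi$ and $\bar v(t)=\sup_{\tau\le t}\|v(\cdot,\tau)\|_\infty$. Applying $\partial_m$ to \eqref{eq:g} gives $D_tF=vg_x+g_uD_tv$, that is,
\[
D_t(F-g_uv)=v\,(g_x-D_tg_u).
\]
By \eqref{eq:basic}, \eqref{eq:upper} and \eqref{eq:TVg},
\begin{equation}\label{eq:F}
\|F(\cdot,t)\|_\infty\le C\big(1+\bar v(t)\big).
\end{equation}
Differentiating \eqref{eq:psi}, we get
\begin{equation}\label{eq:ux}
\partial_xu=a_0(\partial_x\psi+\LL\rho)+O(1).
\end{equation}
At a maximum point of $v$ we have $\LL\rho\le0$, and therefore
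\[
\partial_tv=v\,\partial_xu\le a_0F+Cv\le C(1+\bar v).
\]
The function $\bar v$ is locally Lipschitz, so Gronwall's inequality gives $\bar v\le C$. Now \eqref{eq:F} and \eqref{eq:upper} bound $\partial_x\psi=\rho F$. This completes the proof of Theorem~\ref{thm:bounds}. \hfill$\Box$

\section{The local well-posedness}\label{sec:local}

\begin{thm}\label{thm:local}
For smooth periodic data with $\rho_0>0$, the system \eqref{eq:rho}--\eqref{eq:u} has a unique smooth solution on a maximal interval $[0,T_*)$, with $T_*>0$. If $T_*<T$, then
\begin{equation}\label{eq:crit}
\sup_{t<T_*}\Big(\|\rho\|_\infty+\|1/\rho\|_\infty+\|\partial_x\rho\|_\infty+\|\partial_x\psi\|_\infty\Big)=\infty.
\end{equation}
\end{thm}

The solution will be obtained by replacing $\phi$ in \eqref{eq:A} with
\[
\phi_\eps(z)=\chi(z)(z^2+\eps^2)^{-(1+\alpha)/2}\le\phi(z).
\]
We make the same replacement in the definitions of $\Phi$, $\Theta$ and $\LL$. The relations \eqref{eq:ubound}--\eqref{eq:g} and \eqref{eq:gu} then remain valid, with the same proofs and with constants independent of $\eps\in[0,1]$.

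\subsection{The derivative estimates}

Uniformly in $\eps$, the kernel $\Phi$ is integrable, and all $x$-derivatives of $\Theta$ and $\partial_t\Theta$ have bounded variation in $z$. Hence, for $j\ge0$,
\begin{equation}\label{eq:smoothing}
\|V\|_{C^j}+\|W\|_{C^{j+1}}+\|W_1\|_{C^{j+1}}+\|W_2\|_{C^{j+1}}\le C\|\rho\|_{C^j}.
\end{equation}
Splitting the integral that defines $\LL w$ at $|z|=\|w\|_\infty/\|\partial_xw\|_\infty$ gives
\begin{equation}\label{eq:interp}
\|\LL w\|_\infty\le C\|w\|_\infty^{1-\alpha}\|\partial_xw\|_\infty^\alpha .
\end{equation}

\begin{lem}\label{lem:k}
Let $k\ge1$ and $\eps\in[0,1]$. Suppose that a smooth solution on $[0,t_1)$, $t_1\le T$, satisfies
\[
\|1/\rho\|_\infty+\|\rho\|_{C^{k-1}}+\|\psi\|_{C^k}\le R,\qquad\int_0^{t_1}|D_tu|\,dt\le R\ \text{ along every trajectory.}
\]
Let $Y(t)=1+\sup_{\tau\le t}\|\partial_x^k\rho(\cdot,\tau)\|_\infty$. Set $p=1+\alpha$ if $k=1$, and $p=1$ if $k\ge2$. Then
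\begin{equation}\label{eq:k}
|\partial_x^{k+1}\psi|+\big|D_t\partial_x^k\rho+a_0\rho\,\LL\partial_x^k\rho\big|\le CY^p,
\end{equation}
and $Y'\le CY^p$ almost everywhere. The constants depend on $R$ and $k$, but not on $\eps$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, \eqref{eq:smoothing} and \eqref{eq:interp},
\begin{equation}\label{eq:uk}
\|u\|_{C^{k-1}}\le C,\qquad\|V\|_{C^k}+\|u\|_{C^k}\le CY^\alpha .
\end{equation}
Apply $\partial_m^{k+1}$ to \eqref{eq:g}. Since $\partial_m^{k+1}u=D_t\partial_m^kv$, we obtain
\[
D_t\big(\partial_m^{k+1}\psi-g_u\partial_m^kv\big)=Q-(D_tg_u)\,\partial_m^kv,
\qquad Q:=\partial_m^{k+1}\big(g(X,t;u)\big)-g_u\partial_m^{k+1}u .
\]
When $Q$ is expanded by the chain rule, all factors are bounded, except for
\[
\partial_x^{k+1}g=O(Y),\qquad\partial_m^{k+1}X=\partial_m^kv=O(Y),\qquad\partial_m^ku=O(Y^\alpha).
\]
Each term contains at most one of these factors. The only exception is $g_{uu}(\partial_mu)^2=O(Y^{2\alpha})$ when $k=1$. Thus $|Q|\le CY^p$.

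By \eqref{eq:gu} and the hypotheses, $\int|D_tg_u|\,dt\le C$. Integration along a trajectory now gives $|\partial_m^{k+1}\psi|\le CY^p$, and hence
\[
\partial_x^{k+1}\psi=\rho^{k+1}\partial_m^{k+1}\psi+O(Y)=O(Y^p).
\]

It follows from \eqref{eq:psi} that $\partial_x^{k+1}u=a_0\LL\partial_x^k\rho+O(Y^p)$. We insert this into
\[
D_t\partial_x^k\rho=-\rho\,\partial_x^{k+1}u-\sum_{j=1}^k\binom{k+1}{j}\partial_x^ju\,\partial_x^{k+1-j}\rho .
\]
The sum is $O(Y^p)$ by \eqref{eq:uk}, which proves \eqref{eq:k}. At a maximum point of $|\partial_x^k\rho|$ we have $\partial_x^k\rho\,\LL\partial_x^k\rho\ge0$, so $Y'\le CY^p$.
\end{proof}

\subsection{The proof of the local well-posedness}

\emph{Higher derivatives.} Suppose that the four norms in \eqref{eq:crit} are bounded on some time interval. By \eqref{eq:psi}, \eqref{eq:smoothing} and \eqref{eq:interp}, $\partial_xu$ is bounded there, and by \eqref{eq:A} so is $D_tu$. Lemma~\ref{lem:k} with $k=1$ then bounds $\partial_x^2\psi$.

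For $k\ge2$, the inequality for $Y$ is linear. It bounds $\partial_x^k\rho$ and $\partial_x^{k+1}\psi$, which gives the hypothesis of the lemma for $k+1$. By induction, all spatial derivatives of $\rho$ and $u$ are bounded, uniformly in $\eps$. The equations then bound the time derivatives.

\medskip
\emph{Existence.} For $\eps>0$, equation \eqref{eq:A} is a second order ordinary differential equation for $X(\cdot,t)$ with smooth integral kernels. Picard's theorem gives a solution, which extends to $[0,T]$ by \eqref{eq:ubound}. It is smooth in $m$, because its successive $m$-derivatives solve linear equations. It defines a smooth pair $(\rho,u)$ as long as $\partial_mX>0$.

Choose $R_0$ that bounds the initial values of the four norms in \eqref{eq:crit} for all $\eps$. While these norms stay below $2R_0$, they grow at a rate bounded independently of $\eps$. For $\partial_x\rho$, this is Lemma~\ref{lem:k}. For the others, it follows from
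\[
D_t\rho=-\rho\,\partial_xu,\qquad D_t\partial_x\psi=g_x+(g_u-\partial_x\psi)\,\partial_xu.
\]
So they stay below $2R_0$ on an interval $[0,T_0]$ that does not depend on $\eps$. All derivatives are uniformly bounded there, and a subsequence converges as $\eps\to0$ to a smooth solution of \eqref{eq:rho}--\eqref{eq:u}.

If $T_*<T$ and \eqref{eq:crit} fails, the solution extends smoothly to $t=T_*$ with positive density. It can then be restarted, which contradicts the maximality of $T_*$.

\medskip
\emph{Uniqueness.} Let $X$ and $\tilde X$ be the flow maps of two smooth solutions with the same data on a compact time interval. In this step the constants may depend on both solutions. Let $\Delta$ denote the difference of corresponding quantities at the same $(m,t)$, and set
\[
Z=\Delta X,\qquad E(t)=\sup_{\tau\le t}\|Z(\cdot,\tau)\|_\infty.
\]

The separations $X(m)-X(m')$ and $\tilde X(m)-\tilde X(m')$ have the same sign and are comparable to $m-m'$. As $|\partial_z\Theta|\le C|z|^{-\alpha}$, we have $\Delta W=O(E)$. The same holds for $q$, $\partial_xq$, $f_2$, and for the convolutions of $\rho$ with the partial derivatives of $\Theta$ in its original arguments $x$, $t$, $q$.

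The function $g$ depends smoothly on these quantities, on $(X,t)$, and on $u=\partial_tX$, $\partial_tq$ and $f_1$. The last two are integrals of $\partial_tX(m',t)$ against smooth kernels. Therefore
\[
\partial_t\Delta\psi=b_1(m,t)\,\partial_tZ(m,t)+\int_0^\kappa b_2(m,m',t)\,\partial_tZ(m',t)\,dm'+O(E),
\]
where $b_1$, $b_2$ and their time derivatives are bounded. Integrating by parts in time, we obtain $\Delta\psi=O(E)$. Now \eqref{eq:psi} gives
\[
\partial_tZ=a_0\int_\R\Big(\Phi\big(X(m)-X(m')\big)-\Phi\big(\tilde X(m)-\tilde X(m')\big)\Big)\,dm'+O(E).
\]
The function $\Phi$ is non-increasing on each half-line. So the integral is non-positive at a maximum of $Z$ and non-negative at a minimum. Thus $E'\le CE$, and $E\equiv0$. \hfill$\Box$

\section{The global regularity}\label{sec:global}

Suppose that the maximal solution has $T_*<T$. Theorem~\ref{thm:bounds} controls three of the four norms in \eqref{eq:crit}, and it remains to bound $\partial_x\rho$. As in \cite{ST3}, we first prove a H\"older estimate and then use a nonlinear maximum principle.

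\subsection{A modulus of continuity for the density}

By Theorem~\ref{thm:bounds} and \eqref{eq:ux},
\begin{equation}\label{eq:drift}
\partial_t\rho+u\,\partial_x\rho+\mu\LL\rho=O(1),\qquad 0<\mu_-\le\mu:=a_0\rho\le\mu_+ .
\end{equation}
For $L\le1$ we have $\|\Phi(\cdot+L)-\Phi\|_{L^1}\le CL^{1-\alpha}$. Together with \eqref{eq:incr} and Theorem~\ref{thm:bounds}, this gives
\begin{equation}\label{eq:ucrit}
|[u]|\le CL^{1-\alpha},\qquad L\le1.
\end{equation}
The next lemma is a version of Silvestre's H\"older estimate for drifts of this regularity \cite{Sil}. We give a direct proof that allows for the coefficient $\mu$.

\begin{lem}\label{lem:holder}
There exist $\theta\in(0,1)$ and $A<\infty$ such that $|\rho(x,t)-\rho(y,t)|\le A|x-y|^\theta$ for all $x$, $y$ and $t<T_*$.
\end{lem}

\begin{proof}
In this proof, $c$ and $C$ do not depend on $\theta\in(0,\alpha/2]$ or on $A$. Take $A$ so large that the strict inequality holds initially for $x\ne y$, and that $A(r_0/4)^\theta>\sup\rho$. If the strict inequality ever fails, there is a first time at which
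\[
\rho(x)-\rho(y)=AL^\theta,\qquad L=|x-y|\in(0,r_0/4).
\]
At that time $\partial_t(\rho(x)-\rho(y))\ge0$ and $\partial_x\rho(x)=\partial_x\rho(y)=\pm\theta AL^{\theta-1}$. By \eqref{eq:ucrit}, the transport terms contribute at most $C\theta AL^{\theta-\alpha}$ to this time derivative.

For all $\zeta$ we have $\rho(\zeta)-\rho(x)\le A(|\zeta-y|^\theta-L^\theta)$. Hence
\begin{align*}
-\LL\rho(x)&\le A\int_0^\infty\phi(z)\big((L+z)^\theta+|L-z|^\theta-2L^\theta\big)\,dz\\
&\le2AL^{\theta-\alpha}\int_1^\infty\frac{(1+z)^\theta-1}{z^{1+\alpha}}\,dz\le C\theta AL^{\theta-\alpha}.
\end{align*}
We have discarded the range $z<L$, where the integrand is non-positive by concavity. In the same way, $\LL\rho(y)\le C\theta AL^{\theta-\alpha}$.

The function $d(z)=\rho(x+z)-\rho(y+z)$ is maximal at $z=0$. The sum $d(z)+d(z+L)$ is an increment of $\rho$ over the distance $2L$, so it is at most $\sqrt2\,AL^\theta$. Therefore
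\[
\LL\rho(x)-\LL\rho(y)\ge(2L)^{-1-\alpha}\int_0^{2L}\big(d(0)-d(z)\big)\,dz\ge cAL^{\theta-\alpha}.
\]

Write $\mu=\mu_-+(\mu-\mu_-)$ in \eqref{eq:drift}. We use the last inequality for the first part, and the two preceding bounds for the second. This yields
\[
0\le\partial_t\big(\rho(x)-\rho(y)\big)\le C+(C\theta-c)AL^{\theta-\alpha}.
\]
Since $L^{\theta-\alpha}\ge1$, this is impossible if we first take $\theta$ small and then $A$ large.
\end{proof}

\subsection{The gradient bound}

By Theorem~\ref{thm:bounds}, the hypotheses of Lemma~\ref{lem:k} hold on $[0,T_*)$ with $k=1$ and $\eps=0$. Suppose that $\|\partial_x\rho\|_\infty$ reaches a large value $M$ for the first time at $t<T_*$. Assume that $\partial_x\rho(x,t)=M$; the case of the value $-M$ is symmetric. At this point $D_t\partial_x\rho\ge0$, so \eqref{eq:k} and the lower bound on $a_0\rho$ give
\begin{equation}\label{eq:last}
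\LL\partial_x\rho(x)\le CM^{1+\alpha}.
\end{equation}

We bound the left side from below as in the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Let $r=(2A/M)^{1/(1-\theta)}$, with $A$ and $\theta$ from Lemma~\ref{lem:holder}. For large $M$ we have $r\le r_0/2$, and
\[
\LL\partial_x\rho(x)\ge r^{-1-\alpha}\int_x^{x+r}\big(M-\partial_x\rho(y)\big)\,dy
\ge r^{-1-\alpha}\big(Mr-Ar^\theta\big)=cM^{1+\frac{\alpha}{1-\theta}}.
\]
Comparison with \eqref{eq:last} shows that $M\le C$.

Thus all four norms in \eqref{eq:crit} are bounded, which contradicts Theorem~\ref{thm:local}. Hence $T_*\ge T$. As $T$ was arbitrary, Theorem~\ref{thm:main} is proved. \hfill$\Box$

\end{document}
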